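\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A nearly linear-time algorithm for the ground state of the\\
Gross-Pitaevskii equation in a fully anisotropic trap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an algorithm for the ground state of the repulsive Gross-Pitaevskii (GP) equation on the finite-difference grids used in split-step imaginary-time programs. It covers one-, two- and three-dimensional Cartesian grids with any nonnegative potential, as well as the circularly-, spherically- and axially-symmetric cases. Each step solves two linear systems with the same matrix, and there is no time step to choose. The wave function and the chemical potential decrease monotonically to those of the discrete ground state. We prove that after $n$ steps the $L^1$ error of the density is at most $3\Lambda^2\,2^{-n/10}$. The constant $\Lambda$ is explicit, is bounded independently of the mesh, and involves no spectral gap. For a harmonic trap in a box of Thomas-Fermi size it also stays bounded as the nonlinearity tends to infinity. Every step yields computable upper and lower bounds on the chemical potential, energy and root-mean-square size, and the final convergence is quadratic. On $N$ grid points, accuracy $\varepsilon$ costs $O(N\log(\Lambda/\varepsilon))$ operations in one space variable. With a randomized linear solver it costs $N$ times a polylogarithmic factor in two and three space variables. The earlier global convergence theorems known to us either give a rate only near the solution or have constants that deteriorate with the mesh.
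\end{abstract}

\noindent{\bf Algorithm summary}

\smallskip
\noindent Nature of physical problem: Ground state of a trapped Bose-Einstein condensate with repulsive contact interaction.

\smallskip
\noindent Method of solution: An upper bound on the wave function is lowered by Newton steps at fixed chemical potential. Between these steps, the chemical potential is lowered by an amount that provably does not overshoot.

\smallskip
\noindent Unusual features: The iterates are never normalized. Their excess norm equals the $L^1$ error of the density and serves as the stopping test.

\smallskip
\noindent Restrictions: Attraction, rotation and real-time dynamics are not treated. Operation counts refer to exact real arithmetic. No program is supplied and no computations are reported.

\section{Introduction}

A dilute Bose-Einstein condensate at very low temperature is described by the GP equation \cite{review}. Most numerical studies of a trapped condensate begin with its ground state, which is needed both for equilibrium properties and as the initial condition for dynamics. The calculation becomes harder when the grid is fine, when the nonlinearity is large, or when the trap has weakly coupled wells.

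Muruganandam and Adhikari \cite{MA} gave split-step Crank-Nicolson algorithms for six trap geometries. They obtain the ground state by propagating in imaginary time and restoring the norm as they go. The time step is found by trial, and convergence is judged from numerical tables. Schemes of this kind generally converge to a state whose error depends on the time step \cite{BaoDu,LiuCai}.

Many later methods have a convergence theory; see the review \cite{HJ}. Convergence to the ground state from positive data has been proved for the energy-adaptive gradient flow \cite{HP,HLP}, the damped $J$-method \cite{AHP}, the backward-Euler normalized flow \cite{FTW}, and most recently for operator splitting schemes \cite{LZZ,split}. The rates proved for these and related methods are local \cite{Henning,CLLZ,LZZ,split,ZZ}. They apply once the iterate is close to the solution, and they are governed by the spectrum of a linearized operator. The sharpest such analysis we know is that of Zheng and Zhang \cite{ZZ}, whose local rate is uniform in the nonlinearity for the one-dimensional harmonic trap.

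Closest to our approach are the Newton methods for positive solutions. Choi, Koltracht, McKenna and Savytska \cite{Choi} proved that Newton's method at fixed chemical potential converges monotonically from above. Huang and Yang \cite{HY} combined it with bisection on the chemical potential, and also adapted the Newton-Noda iteration of Liu \cite{Liu}. They give a complexity bound for the bisection method. Their count of inner iterations is proportional to the largest eigenvalue of the discrete Hamiltonian divided by the fourth power of the smallest entry of the solution. It therefore grows like a power of the inverse mesh width and, in a harmonic trap, exponentially with the size of the box.

The purpose of this paper is to give a ground-state algorithm whose total number of steps is logarithmic in the accuracy and in one explicit mesh-independent constant. We keep the Newton step of \cite{Choi} and add three things. First, we show that this step reduces the energy error at fixed chemical potential by an absolute factor, however far the iterate is from the solution. Second, we show that the particle number is a convex function of the chemical potential, in a quantitative form that applies to inexact iterates. This gives a safe update of the chemical potential. Third, we combine the two into a global rate, using a product of residual and slope as in Radzik's analysis of Newton's method for a scalar convex equation \cite{Radzik}. The analysis tolerates inexact linear solves, which leads to a nearly linear operation count. Such a count is known for the linear Perron eigenvalue problem \cite{AJSS}. To our knowledge it is new for the GP equation.

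In Sec.~\ref{sec:gp} we put the GP equation for all six geometries into one discrete form. In Sec.~\ref{sec:method} we describe the algorithm and prove its convergence rate. Sec.~\ref{sec:cost} treats the cost in one, two and three space variables. In Sec.~\ref{sec:harm} we evaluate the bounds for harmonic traps, and Sec.~\ref{sec:sum} gives a summary.

\section{Nonlinear Gross-Pitaevskii Equation}\label{sec:gp}

In oscillator units the stationary GP equation is
\[
-\tfrac12\nabla^2\varphi+V\varphi+\aleph\varphi^3=\mu\varphi,\qquad \int\varphi^2=1 .
\]
We assume $V\ge0$ and $\aleph>0$. The other two scalings used in \cite{MA} reduce to this one.

Consider $N$ grid points with weights $m_i>0$. We write
\[
\int f=\sum_i m_if_i,\qquad \ip fg=\int fg,\qquad \|f\|^2=\ip ff,\qquad |\Omega|=\int 1 .
\]
Products, powers and inequalities of grid functions are pointwise. The linear part of the Hamiltonian is assumed to have the form
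\begin{equation}\label{A}
(Af)_i=\frac1{m_i}\sum_jc_{ij}(f_i-f_j)+W_if_i,\qquad c_{ij}=c_{ji}\ge0,\quad W_i\ge0,
\end{equation}
where the links with $c_{ij}>0$ form a connected graph. Then $A$ is self-adjoint and its lowest eigenvalue $\lambda_1$ is nonnegative. The discrete ground state $\varphi_*$ is the nonnegative minimizer of
\[
E(\varphi)=\ip\varphi{A\varphi}+\frac\aleph2\int\varphi^4\qquad\text{subject to }\|\varphi\|=1 .
\]
It satisfies $A\varphi_*+\aleph\varphi_*^3=\mu_*\varphi_*$, and we put $E_*=E(\varphi_*)$.

\subsection{Anisotropic GP equation in 1D, 2D and 3D}

For the three-point formula with steps $h_1,\dots,h_d$, take $m_i=h_1\cdots h_d$ and $c_{ij}=m_i/(2h_a^2)$ for neighbours in direction $a$. The function $W$ equals $V$, except that a link of strength $c$ to a boundary point, where $\varphi=0$, adds $c/m_i$ to $W_i$. The same rule applies at the outer boundaries below.

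\subsection{Spherically-, circularly- and axially-symmetric GP equations}

Let $r_i=ih$ with $i\ge1$. In the spherical case the three-point formula for $r\varphi$ has the form \eqref{A} with $m_i=4\pi hr_i^2$ and $c_{i,i+1}=2\pi r_ir_{i+1}/h$. In the circular case, central differences with the condition $\varphi_0=\varphi_1$ at the origin give $m_i=2\pi hr_i$ and $c_{i,i+1}=\pi(r_i+r_{i+1})/(2h)$. The axial case is the product of the circular grid and a 1D grid. These are the difference operators of \cite{MA}. We compute norms with the weights $m_i$ instead of Simpson's rule.

\subsection{GP equation at fixed chemical potential}

We absorb the nonlinearity by setting $u=\sqrt\aleph\,\varphi$, and define
\[
F(u,\mu)=(A-\mu)u+u^3,\qquad L(u,\mu)=A-\mu+3u^2,\qquad
J_\mu(u)=\ip u{(A-\mu)u}+\frac12\int u^4 .
\]
The facts in this subsection are standard (see, e.g., \cite{Choi,HY}), and we include their short proofs.

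Call $(u,\mu)$ a \emph{supersolution} if $u>0$ and $F(u,\mu)\ge0$. For such a pair write $F$ and $L$ without arguments, and put
\[
R=F/u\ge0,\qquad D(f)=\sum_{i<j}c_{ij}u_iu_j(f_i-f_j)^2 .
\]
Substitution in \eqref{A} gives, for every grid function $f$,
\begin{align}
m_iu_iF(uf,\mu)_i&=\sum_jc_{ij}u_iu_j(f_i-f_j)+m_iu_i^2f_i\bigl[R_i+u_i^2(f_i^2-1)\bigr],\label{id1}\\
J_\mu(uf)-J_\mu(u)&=D(f)+\int Ru^2(f^2-1)+\frac12\int u^4(f^2-1)^2,\label{id2}\\
|f|_u^2:=\ip{uf}{L(uf)}&=D(f)+\int(2u^2+R)u^2f^2 .\label{id3}
\end{align}
By \eqref{id3}, $L\ge2u^2>0$ as a quadratic form. Since its off-diagonal entries are nonpositive and its graph is connected, $L^{-1}$ has positive entries \cite[Ch.~6]{BP}. The same holds for $(L+\sigma)^{-1}$ with $\sigma\ge0$.

The function $J_\mu$ is coercive and $J_\mu(|v|)\le J_\mu(v)$. It therefore has a minimizer $u_\mu\ge0$, and $F(u_\mu,\mu)=0$. For $\mu\le\lambda_1$ we have $u_\mu=0$. For $\mu>\lambda_1$ it is nonzero, and hence positive by connectedness.

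If $(u,\mu)$ is a supersolution, then every nonnegative solution $v=uf$ of $F(v,\mu)=0$ satisfies $v\le u$. Otherwise the right side of \eqref{id1} would be positive at a maximum of $f$. Thus the positive solution is unique and
\begin{equation}\label{comp}
u_\mu\le u\quad\text{for every supersolution }(u,\mu).
\end{equation}
Taking $u$ constant gives $u_\mu^2\le\mu$ for $\mu>0$.

Put
\[
M(\mu)=\|u_\mu\|^2,\qquad G(\mu)=-J_\mu(u_\mu)=\frac12\int u_\mu^4 .
\]
For $\mu>\lambda_1$, the implicit function theorem gives $\partial_\mu u_\mu=L^{-1}u_\mu>0$. So $M$ is smooth and strictly increasing there, and $G'=M$. It follows that the ground state is unique, with $u_*:=\sqrt\aleph\,\varphi_*=u_{\mu_*}$ and $M(\mu_*)=\aleph$.

Finally, for a supersolution define
\begin{equation}\label{PQ}
y=L^{-1}F,\qquad z=L^{-1}u,\qquad P=\ip Fy,\qquad Q=\ip uz,\qquad
\Gamma(u,\mu)=J_\mu(u)+G(\mu).
\end{equation}
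The quantity $\Gamma\ge0$ is the energy error at fixed $\mu$. At $u=u_\mu$ we have $P=0$ and $2Q=M'(\mu)$. The Cauchy-Schwarz inequality gives
\begin{equation}\label{CS}
\int u^2s\le\sqrt Q\,|s|_u,\qquad \int Ru^2s\le\sqrt P\,|s|_u\qquad\text{for every }s .
\end{equation}
From $Lu=F+2u^3$, $z>0$ and $L\ge2u^2$ we also obtain
\begin{equation}\label{basic}
0\le y<u,\qquad \|u\|^2=\ip z{Lu}\le\sqrt{PQ}+2\|u\|_\infty^2Q,\qquad Q\le\frac{|\Omega|}2 .
\end{equation}

\section{Monotone Relaxation Method for the GP Equation}\label{sec:method}

\subsection{The algorithm}\label{sec:alg}

Call a supersolution $(u,\mu)$ \emph{admissible} if $\mu\ge\mu_*$. Then $u\ge u_\mu\ge u_*$, so the excess norm
\[
X=\|u\|^2-\aleph
\]
is nonnegative and equals $\int|u^2-u_*^2|$. One step of the algorithm, from an admissible pair, is the following.

\begin{enumerate}
\item Solve $Ly=F$ and $Lz=u$, and compute $P$, $Q$ and $X$.
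\item If $12\sqrt{PQ}\le X$, keep $u$ and \emph{shift} the chemical potential:
\begin{equation}\label{shift}
\mu\ \to\ \mu-\delta,\qquad \delta=\frac{X-3\sqrt{PQ}}{2Q}.
\end{equation}
\item Otherwise keep $\mu$ and \emph{relax} the wave function: $u\to u-y$.
\end{enumerate}
The relaxation is the Newton step of \cite{Choi}. It is also the limit $\Delta\to\infty$ of the linearly implicit imaginary-time step $(\Delta^{-1}+L)(u-u')=F$.

For later use we allow a \emph{tolerant step}. In item 2 it may replace $P$ and $Q$ by any numbers $\tilde P\in[P,1.01P]$ and $\tilde Q\in[Q,1.01Q]$. In item 3 it may replace $y$ by any $v$ with
\begin{equation}\label{tol}
v\ge0,\qquad Lv\le F,\qquad \ip Fv\ge0.99P .
\end{equation}
The exact step is a special case.

The starting pair $(u_0,\mu_0)$ must be admissible and satisfy
\begin{equation}\label{start}
u_0^2\le\mu_0,\qquad \Gamma(u_0,\mu_0)\le\mu_0^2|\Omega| .
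\end{equation}
Such a pair is easy to construct. Since $\mu_*\le2E_*$, we may take any $\mu_0\ge2E(\psi)$, where $\psi$ is any normalized trial function, and set
\begin{equation}\label{u0}
u_0=2\mu_0^{3/2}(A+2\mu_0)^{-1}1 .
\end{equation}
This is one relaxation of the constant supersolution $\sqrt{\mu_0}$. By Lemma~\ref{lem:relax} below it is a supersolution, and $u_0=\sqrt{\mu_0}f$ with $0<f\le1$. Moreover
\[
J_{\mu_0}(u_0)=\mu_0^2\int\bigl(2f-3f^2+\tfrac12f^4\bigr)\le\tfrac25\mu_0^2|\Omega|,
\qquad G(\mu_0)\le\tfrac12\mu_0^2|\Omega| ,
\]
so \eqref{start} holds.

Let $(u_n,\mu_n)$ be the pair after $n$ steps, and let $X_n,P_n,Q_n,\Gamma_n$ be the associated quantities. Define
\begin{equation}\label{Lambda}
\varphi_n=\frac{u_n}{\sqrt\aleph},\qquad
\varepsilon_n=\|\varphi_n\|^2-1=\frac{X_n}\aleph,\qquad
\Lambda=\frac{\mu_0|\Omega|}\aleph .
\end{equation}
Note that $\Lambda\ge1$, because $u_*^2\le\mu_0$.

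\begin{theorem}\label{thm:main}
Let $A$ have the form \eqref{A}, let $\aleph>0$, and start from an admissible pair satisfying \eqref{start}. With exact or tolerant steps, all iterates are admissible, and for every $n\ge0$:
\begin{enumerate}
\item[(a)] $\varphi_*\le\varphi_{n+1}\le\varphi_n$ and $\mu_*\le\mu_{n+1}\le\mu_n$;
\item[(b)] $\displaystyle\int|\varphi_n^2-\varphi_*^2|=\varepsilon_n\le3\Lambda^2\,2^{-n/10}$;
\item[(c)] $\displaystyle\frac{\mu_n}{1+\varepsilon_n}\le\mu_*\le\mu_n$ and $\|\varphi_n-\varphi_*\|^2\le\varepsilon_n$;
\item[(d)] $\ip{\varphi_n-\varphi_*}{A(\varphi_n-\varphi_*)}\le5\mu_0\Lambda^2\,2^{-n/10}$.
\end{enumerate}
In particular, $\varepsilon_n\le\varepsilon$ as soon as $n\ge10\log_2(3\Lambda^2/\varepsilon)$.
\end{theorem}

The proof occupies Secs.~\ref{sec:relax}--\ref{sec:obs}.

\subsection{Relaxation of the wave function}\label{sec:relax}

\begin{lemma}\label{lem:relax}
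For every supersolution,
\begin{equation}\label{PG}
\tfrac{16}{25}\,\Gamma\le P\le\Gamma .
\end{equation}
If $v$ satisfies \eqref{tol}, then $(u-v,\mu)$ is a supersolution and $\Gamma(u-v,\mu)\le\frac38\Gamma(u,\mu)$.
\end{lemma}

\begin{proof}
From $Lv\le F$ we get $v\le y<u$. Expanding the polynomials gives
\begin{align}
F(u-v,\mu)&=F-Lv+v^2(3u-v)\ge0,\label{Fexp}\\
J_\mu(u)-J_\mu(u-v)&=2\ip Fv-\ip v{Lv}+\int v^3\bigl(2u-\tfrac12v\bigr)\ge\ip Fv .\label{Jexp}
\end{align}
Taking $v=y$ in \eqref{Jexp} shows that $P\le\Gamma$.

For the other inequality let $e=u-u_\mu\ge0$, and put
\[
I_2=\ip e{(A-\mu+3u_\mu^2)e},\qquad I_3=\int u_\mu e^3,\qquad I_4=\int e^4 .
\]
All three are nonnegative, the first because $u_\mu$ minimizes $J_\mu$. Expansion about $u_\mu$ gives
\begin{equation}\label{III}
\Gamma=I_2+2I_3+\tfrac12I_4,\qquad \ip Fe=I_2+3I_3+I_4,\qquad \ip e{Le}=I_2+6I_3+3I_4 .
\end{equation}
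Since $P$ is the maximum of $2\ip Fw-\ip w{Lw}$ over all $w$, the choice $w=\frac25e$ yields
\[
P\ge\tfrac{16}{25}I_2+\tfrac{36}{25}I_3+\tfrac8{25}I_4\ge\tfrac{16}{25}\Gamma .
\]
By \eqref{Jexp} and \eqref{tol}, the step therefore lowers $\Gamma$ by at least $0.99\cdot\frac{16}{25}\Gamma>\frac58\Gamma$.
\end{proof}

\subsection{Shift of the chemical potential}

The next lemma bounds the number of particles that can be lost when $\mu$ is lowered. Its test function is the one familiar from the uniqueness argument of Brezis and Oswald \cite{BO}.

\begin{lemma}\label{lem:down}
For every supersolution $(u,\mu)$ and every $\delta\ge0$,
\[
\|u\|^2-M(\mu-\delta)\le2\delta Q+3\sqrt{PQ}.
\]
\end{lemma}

\begin{proof}
The pair $(u,\mu-\delta)$ is a supersolution, with $R+\delta$ in place of $R$. By \eqref{comp}, $u_{\mu-\delta}=uf$ with $0\le f\le1$. Put $s=1-f^2$, so that the quantity to be bounded is $\int u^2s$. We claim that
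\begin{equation}\label{claim}
D(s)+2\int u^4s^2\le2\int(R+\delta)u^2s .
\end{equation}

If $\mu-\delta\le\lambda_1$, then $s=1$, and \eqref{claim} is the inequality $\ip u{(A-\mu+\delta)u}\ge0$.

Otherwise $f>0$. Apply \eqref{id1} at $\mu-\delta$, where its left side vanishes. Multiply by $s_i/f_i=1/f_i-f_i$ and sum over $i$, to obtain
\[
\sum_{i<j}c_{ij}u_iu_j(f_i-f_j)^2\Bigl(1+\frac1{f_if_j}\Bigr)+\int u^4s^2=\int(R+\delta)u^2s .
\]
Since $0<f\le1$, we have
\[
(s_i-s_j)^2\le4(f_i-f_j)^2\le2\Bigl(1+\frac1{f_if_j}\Bigr)(f_i-f_j)^2,
\]
and \eqref{claim} follows.

Now add $\int Ru^2s^2\le\int Ru^2s$ to \eqref{claim}. By \eqref{id3} and \eqref{CS},
\[
|s|_u^2\le2\delta\int u^2s+3\int Ru^2s\le\bigl(2\delta\sqrt Q+3\sqrt P\bigr)|s|_u .
\]
Hence $\int u^2s\le\sqrt Q\,|s|_u\le2\delta Q+3\sqrt{PQ}$.
\end{proof}

\begin{corollary}\label{cor:convex}
The particle number $M(\mu)$ is convex on $(\lambda_1,\infty)$. Equivalently, the chemical potential $\mu_*$ is a concave function of $\aleph$.
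\end{corollary}

\begin{proof}
With $u=u_\mu$, Lemma~\ref{lem:down} reads $M(\mu)-M(\mu')\le(\mu-\mu')M'(\mu)$ for $\mu'<\mu$. So for fixed $\mu'$, the difference quotient of $M$ between $\mu'$ and $\mu$ is nondecreasing in $\mu$. It therefore lies between $M'(\mu')$ and $M'(\mu)$, and $M'$ is nondecreasing.
\end{proof}

We also need to know that the shift is not too short. The following lemma bounds its denominator $Q$ by the growth of $M$ above $\mu$.

\begin{lemma}\label{lem:up}
For every admissible pair $(u,\mu)$ and every $t>0$,
\[
\bigl(t\sqrt Q-\sqrt P\bigr)_+^2\le\Gamma+\frac t2\bigl[M(\mu+t)-\|u\|^2\bigr].
\]
\end{lemma}

\begin{proof}
Let $s=\alpha z/u$ with $\alpha\ge0$, and let $f=\sqrt{1+s}$. Since $s\ge0$, we have $D(f)\le\frac14D(s)$. Also $|s|_u=\alpha\sqrt Q$ and $\int u^2s=\alpha Q$. By \eqref{id2}, \eqref{id3} and \eqref{CS},
\[
J_{\mu+t}(uf)-J_{\mu+t}(u)=D(f)+\frac12\int u^4s^2+\int(R-t)u^2s
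\le\frac{\alpha^2Q}4-\alpha\sqrt Q\,\bigl(t\sqrt Q-\sqrt P\bigr).
\]
The minimum of the right side over $\alpha\ge0$ is $-(t\sqrt Q-\sqrt P)_+^2$. We have $G(\mu+t)\ge-J_{\mu+t}(uf)$ and $-J_{\mu+t}(u)=G(\mu)-\Gamma+t\|u\|^2$. Therefore
\[
G(\mu+t)-G(\mu)\ge t\|u\|^2-\Gamma+\bigl(t\sqrt Q-\sqrt P\bigr)_+^2 .
\]
On the other hand, $G'=M$ is convex and $M(\mu)\le\|u\|^2$. So the left side is at most $\frac t2[M(\mu+t)+\|u\|^2]$.
\end{proof}

\subsection{Global rate of convergence}\label{sec:global}

We treat tolerant steps throughout this subsection.

\paragraph{Admissibility.}
A relaxation preserves admissibility by Lemma~\ref{lem:relax}. A shift replaces $F$ by $F+\delta u\ge0$. It satisfies $2\delta Q+3\sqrt{PQ}\le X$, so Lemma~\ref{lem:down} gives $M(\mu-\delta)\ge\aleph$, that is, $\mu-\delta\ge\mu_*$. This proves Theorem~\ref{thm:main}(a), and shows that $X_n$ is nonincreasing.

If $X_n=0$, then $(u_n,\mu_n)=(u_*,\mu_*)$ and the iteration is stationary. We may therefore assume that $X>0$ at all pairs considered.

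\paragraph{Estimates for a single step.}
At a pair where the algorithm relaxes,
\begin{equation}\label{fail}
X<12.12\sqrt{PQ}.
\end{equation}
At a pair where it shifts,
\begin{equation}\label{pass}
\sqrt{PQ}\le\frac X{12},\qquad \delta\ge0.37\,\frac XQ,\qquad
\frac\aleph{2\mu_0}\le Q\le\frac{|\Omega|}2 .
\end{equation}
The last two inequalities follow from \eqref{basic} and $u^2\le\mu_0$.

For $\mu_*\le\mu'\le\mu$ we have $G(\mu)-G(\mu')\ge(\mu-\mu')\aleph$, and hence
\begin{equation}\label{Gshift}
\Gamma(u,\mu')\le\Gamma(u,\mu)+(\mu-\mu')X .
\end{equation}
At a shift, \eqref{PG} and \eqref{pass} give $\Gamma\le\frac{25}{16}\cdot\frac{X^2}{144Q}\le0.03\,\delta X$. So $\Gamma\le1.03\,\delta X$ immediately after the shift.

\begin{lemma}\label{lem:run}
Suppose that a shift $\delta$ is made at a pair with excess $X$ and is followed by $j\ge0$ relaxations. Let $\bar X$ and $\bar\Gamma$ belong to the resulting pair. Then
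\begin{equation}\label{Grun}
\bar\Gamma\le1.03\,(3/8)^j\,\delta X .
\end{equation}
If the next step is again a relaxation, then $\bar X\le11\,(3/8)^{j/2}X$.
\end{lemma}

\begin{proof}
Inequality \eqref{Grun} follows from Lemma~\ref{lem:relax}. The second assertion is trivial for $j\le3$, since $\bar X\le X$.

Let $j\ge4$, so that $\bar\Gamma\le0.0204\,\delta X$. Apply Lemma~\ref{lem:up} at the resulting pair with $t=\delta$. The bracket in that lemma is at most $X-\bar X$, because $M\le\aleph+X$ at the chemical potential before the shift. With $\bar P\le\bar\Gamma$ we get
\[
\delta\sqrt{\bar Q}\le\sqrt{\bar\Gamma}+\sqrt{\bar\Gamma+\delta X/2}\le\sqrt{0.75\,\delta X}.
\]
Thus $\bar P\bar Q\le0.75\cdot1.03\,(3/8)^jX^2$, and \eqref{fail} gives the assertion.
\end{proof}

\begin{lemma}\label{lem:product}
If two successive shifts are made at the pairs with indices $n$ and $n+p$, then
\[
X_{n+p}Q_{n+p}\le2^{-p/10}X_nQ_n .
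\]
\end{lemma}

\begin{proof}
Use unprimed symbols for the first pair and primed symbols for the second. We first show that
\begin{equation}\label{radzik}
0.6X'+2\delta Q'\le X .
\end{equation}
If $\delta Q'\le X'/6$, this follows from $X'\le X$.

Suppose that $\delta Q'>X'/6$. Then \eqref{pass} gives $\delta\sqrt{Q'}\ge\sqrt{P'}$ and $P'\le X'^2/(144Q')\le\delta X'/24$. Lemma~\ref{lem:up} at the second pair with $t=\delta$, together with \eqref{PG}, yields
\[
\frac\delta2(X-X')\ge\delta^2Q'-2\delta\sqrt{P'Q'}-\frac9{16}P'
\ge\delta^2Q'-\Bigl(\frac16+\frac3{128}\Bigr)\delta X' .
\]
Since $1-\frac13-\frac3{64}>0.6$, this proves \eqref{radzik}.

Put $x=X'/X$ and $g=Q'/Q$. By \eqref{pass} and \eqref{radzik}, $0.6x+0.74g\le1$. Consequently
\[
g\le1.36,\qquad xg\le\frac1{4\cdot0.6\cdot0.74}<0.57<2^{-8/10}.
\]
This settles the case $p\le8$.

If $p\ge9$, the last relaxation before the second shift is preceded by $p-2$ others. Lemma~\ref{lem:run} then gives $xg\le15\,(3/8)^{(p-2)/2}$. For $p=9$ this is less than $0.49<2^{-9/10}$. Each further unit of $p$ multiplies it by $\sqrt{3/8}<2^{-1/10}$.
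\end{proof}

\paragraph{Proof of Theorem~\ref{thm:main}(b).}
We use the elementary inequality
\begin{equation}\label{elem}
\min\{1,\,11(3/8)^{j/2}\}\le2^{(5-j)/10},\qquad j=0,1,2,\dots
\end{equation}
Let $n_1<n_2<\cdots$ be the indices of the pairs at which shifts are made. This list may be finite or empty.

By \eqref{start}, $X_0\le\mu_0|\Omega|=\Lambda\aleph$. Before the first shift, Lemma~\ref{lem:relax}, \eqref{basic} and \eqref{fail} give
\[
X_n\le12.12\Bigl[(3/8)^n\mu_0^2|\Omega|\cdot\frac{|\Omega|}2\Bigr]^{1/2}\le11\,(3/8)^{n/2}\Lambda\aleph .
\]
By \eqref{elem}, $X_n\le2^{(5-n)/10}\Lambda\aleph$ for these $n$. Hence $X_{n_1}\le2^{(6-n_1)/10}\Lambda\aleph$.

By \eqref{pass}, $Q_{n_1}/Q_{n_k}\le\Lambda$. Lemma~\ref{lem:product} therefore gives
\begin{equation}\label{atshift}
X_{n_k}\le2^{(6-n_k)/10}\Lambda^2\aleph .
\end{equation}
Every remaining index has the form $n=n_k+1+j$, where $n_k$ is the last shift before $n$ and the algorithm relaxes at $n$. Lemma~\ref{lem:run} and \eqref{elem} give
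\[
X_n\le2^{(5-j)/10}X_{n_k}\le2^{(12-n)/10}\Lambda^2\aleph .
\]
Since $2^{12/10}<3$, the proof is complete. \qed

\subsection{Chemical potential, energy and rms size}\label{sec:obs}

\paragraph{Proof of Theorem~\ref{thm:main}(c).}
Apply \eqref{basic} to $u_\mu$, for which $P=0$ and $u_\mu^2\le\mu$. This gives $M(\mu)\le\mu M'(\mu)$. So $M(\mu)/\mu$ is nondecreasing, and
\[
\frac{\mu_n}{\mu_*}\le\frac{M(\mu_n)}\aleph\le1+\varepsilon_n .
\]
The bound on the wave function follows from $(\varphi_n-\varphi_*)^2\le\varphi_n^2-\varphi_*^2$. \qed

\paragraph{Proof of Theorem~\ref{thm:main}(d).}
Up to and including the index of the first shift, $\Gamma_n\le(3/8)^n\mu_0\Lambda\aleph$. After that we use \eqref{Grun}, \eqref{atshift} and $\delta\le\mu_0$. In both cases
\[
\Gamma_n\le2\mu_0\Lambda^2\aleph\,2^{-n/10}.
\]
Let $e=u_n-u_*\ge0$. The expansion of $\Gamma$ in \eqref{III}, taken at $\mu_*$, shows that $\ip e{(A-\mu_*)e}\le\Gamma(u_n,\mu_*)$. With \eqref{Gshift} and $\|e\|^2\le X_n$ we obtain $\ip e{Ae}\le\Gamma_n+\mu_nX_n$. Now divide by $\aleph$ and use (b). \qed

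\medskip
The other quantities tabulated in \cite{MA} are enclosed in the same way. If $0\le w\le w_{\max}$, then (a) and (b) give
\[
\int w\varphi_n^2-w_{\max}\varepsilon_n\le\int w\varphi_*^2\le\int w\varphi_n^2 .
\]
With $w=x^2$ or $w=r^2$ this bounds the root-mean-square (rms) sizes. For the energy we have $E_*=\mu_*-\frac\aleph2\int\varphi_*^4$. Both $\mu_n-\mu_*$ and $\frac\aleph2\int(\varphi_n^4-\varphi_*^4)$ lie in $[0,\mu_0\varepsilon_n]$, so
\[
\Bigl|E_*-\mu_n+\frac\aleph2\int\varphi_n^4\Bigr|\le\mu_0\varepsilon_n .
\]
These bounds involve only computed quantities. They refer to the discrete problem and do not include the spatial discretization error.

\subsection{Final quadratic convergence}

\begin{theorem}\label{thm:quad}
With exact steps there is a constant $C$, depending on $A$, $\aleph$ and $\mu_0$, such that $\varepsilon_{n+4}\le C\varepsilon_n^2$ for all sufficiently large $n$.
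\end{theorem}

\begin{proof}
All implied constants may depend on the discrete problem. Along the iteration $u_*\le u\le\sqrt{\mu_0}$ and $L\ge2\min_i(u_*)_i^2>0$. So $L^{-1}$, $Q$ and $1/Q$ are bounded. By Theorem~\ref{thm:main}, $e=u-u_*$ and $\mu-\mu_*$ are $O(X)$, and hence so are $F$ and $y$. Expanding $F(u-e,\mu_*)=0$ gives
\[
e=y+(\mu-\mu_*)z+O(X^2),\qquad X=2\ip uy+2(\mu-\mu_*)Q+O(X^2).
\]
We draw three conclusions.

(i) After a relaxation, the new error $e$ is $(\mu-\mu_*)z+O(X^2)$. By \eqref{Fexp}, the new $\sqrt P$ is $O(X^2)$.

(ii) After a shift, the new value of $\mu-\mu_*$ is $O(\sqrt P+X^2)$.

(iii) When $X$ is small, a shift is followed by a relaxation. Indeed $\delta=O(X)$, so $L+\delta\le2L$ as forms. The new residual is at least $\delta u$, so the new values satisfy $\sqrt{P'Q'}\ge\delta Q'\ge\delta Q/2\ge3X/16>X/12$.

By (iii), one of the two steps after index $n$ is a relaxation. After it, $\sqrt P=O(X_n^2)$ by (i). If the next step is also a relaxation, then already $X<12\sqrt{PQ}=O(X_n^2)$. Otherwise the next step is a shift, which makes $\mu-\mu_*=O(X_n^2)$ by (ii). It is followed by a relaxation, which makes $e=O(X_n^2)$ by (i). In both cases $X_{n+4}=O(X_n^2)$.
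\end{proof}

\section{Cost of the Method in One, Two and Three Space Variables}\label{sec:cost}

\subsection{GP equation in one space variable}

In the 1D, circularly-symmetric and spherically-symmetric cases, $L$ is tridiagonal and positive definite. The two systems in each step are solved by the forward and backward recursions used for a Crank-Nicolson step. Theorem~\ref{thm:main} thus gives a deterministic algorithm that reaches $\varepsilon_n\le\varepsilon$ in $O(N\log(3\Lambda/\varepsilon))$ operations, for $0<\varepsilon\le1$.

\subsection{GP equation in two and three space variables}

Here direct elimination is no longer linear in $N$. We use the following result of Spielman and Teng \cite[Theorem~5.5]{ST}. Let $S$ be an irreducible, symmetric, positive definite, diagonally dominant matrix with nonpositive off-diagonal entries and $n_S$ nonzero entries, and let $0<\xi<1/2$. There is a randomized algorithm which, with probability at least $49/50$, runs in $O(n_S\log^cn_S\log(1/\xi))$ operations and returns $\tilde x$ with
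\[
\|\tilde x-S^{-1}b\|_S\le\xi\|S^{-1}b\|_S .
\]
Here $c$ is an absolute constant and $\|x\|_S^2=x^TSx$. The failure probability can be reduced to $\eta$ by making $O(\log(1/\eta))$ independent runs, stopping any that run too long, and keeping the output with the smallest value of $x^TSx-2b^Tx$.

Let $n_A$ be $N$ plus the number of links, so that $n_A=O(N)$ on all grids of Sec.~\ref{sec:gp}. Put
\[
K=16+\aleph+\aleph^{-1}+|\Omega|+\max_im_i^{-1}+\|A\| .
\]
On those grids, $K$ is bounded by a polynomial in the inverse mesh widths, the box size, $\max V$, $\aleph$ and $\aleph^{-1}$.

\begin{theorem}\label{thm:cost}
For $0<\varepsilon\le1$, an admissible pair with $\varepsilon_n\le\varepsilon$ can be computed, with probability at least $0.99$, in
\[
O\bigl(n_A\log^cn_A\,\log^2(K/\varepsilon)\,\log\log(K/\varepsilon)\bigr)
\]
arithmetic operations and square roots.
\end{theorem}

\begin{proof}
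\emph{Starting pair.} To avoid the exact solve in \eqref{u0}, take $\psi$ constant and put
\[
\mu_0=2E(\psi)=\frac{2\int W+\aleph}{|\Omega|},\qquad u_0=\sqrt{\mu_0}.
\]
This pair is admissible and $J_{\mu_0}(u_0)\le0$, so \eqref{start} holds. Also $\mu_0$ and $\Lambda$ are at most $K^{O(1)}$. By Theorem~\ref{thm:main}, $O(\log(K/\varepsilon))$ tolerant steps suffice. It remains to carry out one tolerant step when $X>\varepsilon\aleph$.

\emph{Linear systems.} For $\sigma\ge0$ let $L_\sigma=L+\sigma$. The matrix $S=\mathrm{diag}(m_iu_i)\,L_\sigma\,\mathrm{diag}(u_i)$ is symmetric and has off-diagonal entries $-c_{ij}u_iu_j$. Its row sums are $m_iu_i(F+2u^3+\sigma u)_i>0$. The cited solver therefore applies. After rescaling by $u$, it solves $L_\sigma x=b$ with relative error $\xi$ in the norm $\ip x{L_\sigma x}^{1/2}$.

\emph{The numbers $\tilde P$ and $\tilde Q$.} Such an approximation satisfies $|\ip b{\tilde x}-\ip bx|\le\xi\ip bx$. Take $\sigma=0$ and $\xi=1/250$, and solve with $b=F$ and $b=u$. The values $\ip b{\tilde x}/(1-\xi)$ are then valid choices of $\tilde P$ and $\tilde Q$.

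\emph{The relaxation.} If the step is a relaxation, set
\[
\sigma=\frac{\tilde P}{250\|u\|^2},\qquad \zeta=\frac{\tilde P}{500\int u},
\]
and compute $w$ with
\begin{equation}\label{res}
\|L_\sigma w-(F-\zeta)\|_\infty\le\zeta .
\end{equation}
We show that the positive part $v=\max(w,0)$ satisfies \eqref{tol}.

By \eqref{res}, $L_\sigma w=F-\omega$ with $0\le\omega\le2\zeta$. The off-diagonal entries of $L$ are nonpositive and $v\ge w$. At a point with $w_i>0$ this gives $(Lv)_i\le(Lw)_i\le F_i$. At any other point $v_i=0$, so $(Lv)_i\le0\le F_i$. Hence $Lv\le F$.

Next let $y_\sigma=L_\sigma^{-1}F\ge0$. Then $y-y_\sigma=\sigma L_\sigma^{-1}y\ge0$, so $y_\sigma\le y\le u$. Therefore
\[
\ip Fv\ge\ip Fw=\ip{y_\sigma}{F-\omega}=P-\sigma\ip{y_\sigma}y-\ip{y_\sigma}\omega
\ge P-\sigma\|u\|^2-2\zeta\int u\ge0.99P .
\]

\emph{Required precision.} A solution of $L_\sigma x=F-\zeta$ with relative error $\xi$ has a residual whose maximum is at most
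\[
\xi\,\|F-\zeta\|\,\bigl(\|L_\sigma\|\,\sigma^{-1}\max_im_i^{-1}\bigr)^{1/2}.
\]
At a relaxation, \eqref{fail} and \eqref{basic} give $P\ge\varepsilon^2\aleph^2/(74|\Omega|)$. We also have $P\le\|F\|\,\|u\|$, $u^2\le\mu_0$ and $\|u\|^2\ge\aleph$. So $\sigma^{\pm1}$, $\zeta^{\pm1}$, $\|F\|$ and $\|L_\sigma\|$ are all at most $(K/\varepsilon)^{O(1)}$. Thus \eqref{res} is achieved with $\log(1/\xi)=O(\log(K/\varepsilon))$.

In total there are $O(\log(K/\varepsilon))$ solves. Repeating each $O(\log\log(K/\varepsilon))$ times makes the total failure probability at most $0.01$.
\end{proof}

\section{Explicit Results for Harmonic Traps}\label{sec:harm}

We now evaluate $\Lambda$ on a Cartesian box with sides $\ell_1,\dots,\ell_d$ and volume $\mathcal V\ge|\Omega|$, on which $V\le V_{\max}$. Take $\psi$ to be the lowest eigenvector of the discrete Dirichlet Laplacian, which is a product of sines. Its kinetic energy is at most $\frac{\pi^2}2\sum_a\ell_a^{-2}$, and $\psi^2\le2^d/\mathcal V$. On every mesh we may therefore use \eqref{u0} with
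\begin{equation}\label{box}
\mu_0=\pi^2\sum_a\ell_a^{-2}+2V_{\max}+\frac{2^d\aleph}{\mathcal V},\qquad
\Lambda\le2^d+\frac{\mathcal V}\aleph\Bigl(\pi^2\sum_a\ell_a^{-2}+2V_{\max}\Bigr).
\end{equation}
The potential enters only through its maximum. The same bound thus holds for optical lattices and multiple wells, however weak the tunnelling.

\subsection{One-dimensional trap}

The sample run of the 1D imaginary-time program in \cite{MA} has $V=x^2/2$, a box of length $20$ and $\aleph=62.742$. Equation \eqref{box} gives $\Lambda\le34$. Theorem~\ref{thm:main} then guarantees, on any mesh, that $384$ steps suffice for an $L^1$ density error and a relative error in $\mu$ below $10^{-8}$. The sample run uses $220\,000$ time steps, although that number was not presented as minimal. Our figure is a worst-case bound and makes no use of Theorem~\ref{thm:quad}.

\subsection{Fully anisotropic trap in 3D}

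Let $V=\frac12(\nu^2x^2+\kappa^2y^2+\lambda^2z^2)$, and define the Thomas-Fermi radius $R_{\rm TF}$ by $\aleph=4\pi R_{\rm TF}^5/(15\nu\kappa\lambda)$. Choose the box
\[
|x|\le\theta R_{\rm TF}/\nu,\qquad |y|\le\theta R_{\rm TF}/\kappa,\qquad |z|\le\theta R_{\rm TF}/\lambda,
\]
which is $\theta$ times as large as the Thomas-Fermi cloud. Then $V_{\max}=\frac32\theta^2R_{\rm TF}^2$ and $\mathcal V=8\theta^3R_{\rm TF}^3/(\nu\kappa\lambda)$, so \eqref{box} becomes
\[
\Lambda\le8+\frac{90\,\theta^5}\pi+\frac{15\pi\theta\,(\nu^2+\kappa^2+\lambda^2)}{2R_{\rm TF}^4}.
\]
This bound decreases as $\aleph$ grows. For a fixed trap and fixed $\theta$, the total number of steps is therefore $O(\log(1/\varepsilon))$, uniformly in the mesh and in $\aleph\ge1$. Enlarging the box adds only $O(\log\theta)$ steps. In the opposite limit $\aleph\to0$ on a fixed box, the step count given by \eqref{box} grows like $\log(1/\aleph)$.

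\section{Summary and Conclusion}\label{sec:sum}

We have given a ground-state algorithm for the repulsive GP equation in all six geometries of \cite{MA}. Unlike split-step imaginary-time propagation, it has no time-step error and needs no tuning. It reaches accuracy $\varepsilon$ within $\lceil10\log_2(3\Lambda^2/\varepsilon)\rceil$ steps, counted from an explicit starting point, and it certifies its own error. The bound is independent of the mesh and of spectral gaps. The total work is linear in the number of grid points up to logarithmic factors.

The proofs use the sign structure \eqref{A} and the repulsive cubic nonlinearity. They apply to any discretization of that form, including mass-lumped linear finite elements on non-obtuse meshes with connected interior. They do not cover spectral discretizations, attractive or rotating condensates, or the real-time algorithms of \cite{MA}. We have not analysed rounding errors. The solver used in Theorem~\ref{thm:cost} was chosen for its proved complexity, and running times against existing programs remain to be compared.

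\begin{thebibliography}{99}

\bibitem{review} F. Dalfovo, S. Giorgini, L. P. Pitaevskii, S. Stringari, Theory of Bose-Einstein condensation in trapped gases, Rev. Mod. Phys. 71 (1999) 463-512.

\bibitem{MA} P. Muruganandam, S. K. Adhikari, Fortran programs for the time-dependent Gross-Pitaevskii equation in a fully anisotropic trap, Comput. Phys. Commun. 180 (2009) 1888-1912; arXiv:0904.3131.

\bibitem{BaoDu} W. Bao, Q. Du, Computing the ground state solution of Bose-Einstein condensates by a normalized gradient flow, SIAM J. Sci. Comput. 25 (2004) 1674-1697.

\bibitem{LiuCai} W. Liu, Y. Cai, Normalized gradient flow with Lagrange multiplier for computing ground states of Bose-Einstein condensates, SIAM J. Sci. Comput. 43 (2021) B219-B242.

\bibitem{HJ} P. Henning, E. Jarlebring, The Gross-Pitaevskii equation and eigenvector nonlinearities: numerical methods and algorithms, SIAM Rev. 67 (2025) 256-317.

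\bibitem{HP} P. Henning, D. Peterseim, Sobolev gradient flow for the Gross-Pitaevskii eigenvalue problem: global convergence and computational efficiency, SIAM J. Numer. Anal. 58 (2020) 1744-1772.

\bibitem{HLP} M. Hauck, Y. Liang, D. Peterseim, Positivity preserving finite element method for the Gross-Pitaevskii ground state: discrete uniqueness and global convergence, Numer. Math. 158 (2026) 985-1014.

\bibitem{AHP} R. Altmann, P. Henning, D. Peterseim, The $J$-method for the Gross-Pitaevskii eigenvalue problem, Numer. Math. 148 (2021) 575-610.

\bibitem{FTW} Feng, Tang, Wang, preprint (2025) on energy dissipation and global convergence of the discrete normalized gradient flow, as described in \cite[Sec.~1.2]{LZZ}.

\bibitem{LZZ} J. Li, S. Zheng, X. Zhang, Global convergence of an efficient splitting method for the defocusing Gross-Pitaevskii ground state problem, arXiv:2609.13509 (2026).

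\bibitem{split} An efficient splitting method for Gross-Pitaevskii and Kohn-Sham energies with manifold constraints, arXiv:2612.32633 (2026).

\bibitem{Henning} P. Henning, The dependency of spectral gaps on the convergence of the inverse iteration for a nonlinear eigenvector problem, Math. Models Methods Appl. Sci. 33 (2023) 1517-1544.

\bibitem{CLLZ} Z. Chen, J. Lu, Y. Lu, X. Zhang, Fully discretized Sobolev gradient flow for the Gross-Pitaevskii eigenvalue problem, Math. Comp. 94 (2025) 2723-2760.

\bibitem{ZZ} S. Zheng, X. Zhang, Riemannian Hessian analysis of Sobolev gradient flows for the Gross-Pitaevskii ground state problem, arXiv:2610.12833 (2026).

\bibitem{Choi} Y. S. Choi, I. Koltracht, P. J. McKenna, N. Savytska, Global monotone convergence of Newton iteration for a nonlinear eigen-problem, Linear Algebra Appl. 357 (2002) 217-228.

\bibitem{HY} P. Huang, Q. Yang, Newton-based methods for finding the positive ground state of Gross-Pitaevskii equations, arXiv:2104.06606 (2021).

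\bibitem{Liu} C.-S. Liu, A positivity preserving iterative method for finding the ground states of saturable nonlinear Schr\"odinger equations, arXiv:1907.04644 (2019).

\bibitem{Radzik} T. Radzik, Newton's method for fractional combinatorial optimization, Proc. 33rd IEEE Symposium on Foundations of Computer Science (1992) 659-669.

\bibitem{AJSS} A. Ahmadinejad, A. Jambulapati, A. Saberi, A. Sidford, Perron-Frobenius theory in nearly linear time: positive eigenvectors, M-matrices, graph kernels, and other applications, Proc. 30th ACM-SIAM Symposium on Discrete Algorithms (2019).

\bibitem{BP} A. Berman, R. J. Plemmons, Nonnegative Matrices in the Mathematical Sciences, SIAM, Philadelphia, 1994.

\bibitem{BO} H. Brezis, L. Oswald, Remarks on sublinear elliptic equations, Nonlinear Anal. 10 (1986) 55-64.

\bibitem{ST} D. A. Spielman, S.-H. Teng, Nearly linear time algorithms for preconditioning and solving symmetric, diagonally dominant linear systems, SIAM J. Matrix Anal. Appl. 35 (2014) 835-885; arXiv:cs/0607105.

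\end{thebibliography}

\end{document}
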